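\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{restated}{Proposition~\ref{prop:rotation}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Hur}{\mathrm{Hur}}
\newcommand{\eps}{\varepsilon}

\title{Iterated nerves and the torsion in rack homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rack homology is an invariant of self-distributive structures, used in knot theory and in the study of Hurwitz spaces. For a finite rack its free part is well understood, but its torsion is not. This paper studies the torsion by regarding the Cayley complex of a rack as a monoid and applying the nerve to it, a construction that resembles iterated magnitude homology. We prove that the order of the inner automorphism group annihilates the torsion of every finite connected quandle. We also show that, at any prime not dividing the orders of its translations, a finite rack has the homology of the loop space of an explicit double suspension. This determines the integral homology of all dihedral quandles of odd order and of the tetrahedral quandle, and it gives a $p$-local description of group-completed Hurwitz spaces.
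\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The homology of a finite group is annihilated, in positive degrees, by the order of the group, and for the most familiar groups it can be written down in every degree. A group can also be studied through conjugation alone. Abstracting that operation leads to \emph{racks} and \emph{quandles}, which have a classifying space and homology theories of their own \cite{FRS,CJKLS}. Since these theories were introduced, two questions have been asked about a finite quandle $Q$. Is there one integer, playing the part of the order of a group, that annihilates the torsion in every degree? And what is the torsion?

Etingof and Gra\~na computed the rational homology and showed that the torsion involves only primes dividing the order of the inner automorphism group $\Inn(Q)$ \cite{EG}. Litherland and Nelson gave, for certain racks, a bound which grows exponentially with the degree \cite{LN}. Nosaka proved that $|Q|$ is an annihilator for connected Alexander quandles \cite{Nosaka}, and Przytycki and Yang proved the same for all quasigroup quandles \cite{PY15}. That bound fails for connected quandles in general. Przytycki and Yang went on to treat some further connected quandles, and proposed $|\Inn(Q)|$ as the correct annihilator \cite{PY16}.

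Complete calculations are scarce. Niebrzydowski and Przytycki conjectured that the torsion of a dihedral quandle of odd prime order is counted by a `delayed Fibonacci' sequence \cite{NP09}. This was settled by the work of Clauwens \cite{Clauwens} and Nosaka \cite{Nosaka}, the latter treating all Alexander quandles of prime order. Machine calculations suggested that similar recursions govern other quandles, notably the tetrahedral quandle on four elements \cite{NP09,NP10}. As far as we know, that case and the dihedral quandles of odd composite order have remained open.

One step of our approach, a filtration by length, follows Roff's \emph{iterated magnitude homology} \cite{Roff}. She observes that a group with a conjugation-invariant norm is a monoid in metric spaces. Because the magnitude nerve is a monoidal functor, one can apply it to the underlying space and then take a second nerve in the direction of the multiplication. The result is graded by length. In length zero it gives group homology, and in positive lengths its first nonzero group counts conjugacy classes of indecomposable elements.

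A rack supplies a group with a conjugation-invariant set of generators, and hence with such a norm. We use a cubical complex built on the Cayley graph, analogous to the magnitude nerve of this norm, and filter its nerve by length. The outcome is very small: group homology in length zero, the homology of the stabilizers in length one, and nothing else. Rack homology can be recovered from this small object by looping.

We obtain two theorems. The first (Theorem~\ref{thm:annihilation}) says that \emph{the torsion in the rack and quandle homology of every finite connected quandle $Q$ is annihilated by $|\Inn(Q)|$}. It needs only the monoid structure. The second (Theorem~\ref{thm:main}) concerns an arbitrary finite rack and a prime $p$ which is \emph{tame}, meaning that it does not divide the order of any translation. Such a prime may well divide $|\Inn(Q)|$; for an involutory quandle, every odd prime is tame. The theorem says that \emph{the rack space has the $p$-local homology of $\Omega\Sigma^2(\Phi_+)$}, where $\Phi$ is a space built from the $p$-completed classifying space of $\Inn(Q)$. Thus the rack chain complex is, $p$-locally and up to quasi-isomorphism, a tensor algebra.

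The Fibonacci-like recursions are then recursions for the number of words in that algebra. We work them out for all odd dihedral quandles and for the tetrahedral quandle (Theorem~\ref{thm:examples}). We also deduce a description of group-completed Hurwitz spaces at tame primes (Corollary~\ref{cor:hurwitz}), complementing the calculations made after inverting the order of the group \cite{RW,LL}. Our results leave the following open: at a prime which is not tame we have only a bound, and we have that only for connected quandles.

Several ingredients are due to others. The monoid we use is Clauwens's \cite{Clauwens}. Its classifying space is, in substance, a space introduced by Ellenberg, Venkatesh and Westerland in their work on Hurwitz spaces \cite{EVW}; we give a direct proof of the identification. Transfer arguments like ours were applied to quandles in \cite{Clauwens,Nosaka}, and to loop spaces of $p$-completed classifying spaces by Levi \cite{Levi}. The new points are the general annihilation theorem, the splitting at tame primes, and their consequences.

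\paragraph{The structure of the paper}
Section~\ref{sec:racks} recalls the definitions and Section~\ref{sec:cayley} introduces the Cayley monoid. As a first application, Section~\ref{sec:annihilation} proves the annihilation theorem. Sections~\ref{sec:iterated} and~\ref{sec:tame} are the core of the paper: the first computes the iterated nerve, and the second splits it at a tame prime. Section~\ref{sec:examples} turns the splitting into formulae. One calculation is deferred to Appendix~\ref{sec:appendix}.

\section{Racks and their homology}\label{sec:racks}

A \textbf{rack} is a set $Q$ with a binary operation $*$ such that each \textbf{translation} $-*r$ is a bijection and $(q*r)*s=(q*s)*(r*s)$. It is a \textbf{quandle} if also $q*q=q$. The translations generate the group $\Inn(Q)$, and $Q$ is \textbf{connected} if this group acts transitively.

It is convenient to allow other groups. An \textbf{augmentation} of $Q$ is a group $G$ acting on $Q$ on the right, together with a function $\eps\colon Q\to G$ whose image generates $G$, such that
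\[q*r=q\cdot\eps(r)\quad\text{and}\quad \eps(q\cdot g)=g^{-1}\eps(q)g.\]
Every rack is augmented by $\Inn(Q)$, with $\eps(r)=-*r$.

\begin{eg}\label{eg:quandles}
\begin{itemize}
\item A generating subset $Q\subseteq G$ that is closed under conjugation is a quandle with $q*r=r^{-1}qr$. It is augmented by the inclusion.
\item For odd $n\ge3$, the \textbf{dihedral quandle} $R_n$ is the class of $n$ involutions in the dihedral group of order $2n$.
\item The \textbf{tetrahedral quandle} $T$ is a class of four $3$-cycles in $A_4$.
\end{itemize}
Both $R_n$ and $T$ are \textbf{quasigroup quandles}: each map $q*-$ is a bijection.
\end{eg}

The \textbf{rack space} $\B Q$ is the realization of the precubical set whose $n$-cubes are the tuples in $Q^n$, with faces
\begin{align*}
d_i^0(x_1,\dots,x_n)&=(x_1,\dots,x_{i-1},x_{i+1},\dots,x_n),\\
d_i^1(x_1,\dots,x_n)&=(x_1*x_i,\dots,x_{i-1}*x_i,x_{i+1},\dots,x_n).
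\end{align*}
Its cellular chain complex $C_\bullet(Q)$ has differential $\sum_i(-1)^i(d_i^0-d_i^1)$, and its homology is the \textbf{rack homology} $H^R_\bullet(Q)$. For a quandle, the tuples with two equal adjacent entries span a subcomplex. The homology of this subcomplex is written $H^D_\bullet(Q)$, and that of the quotient is the \textbf{quandle homology} $H^Q_\bullet(Q)$. In particular $H_0^R=H_0^Q=\Z$. The three theories are related as follows.

\begin{thm}[\cite{LN}, \cite{PP}]\label{thm:degenerate}
For any quandle, $H_n^R\cong H_n^Q\oplus H_n^D$, and
\[H_n^D\cong\bigoplus_{\substack{i+j=n-1\\ j\ge1}}H_i^R\otimes H_j^Q\ \oplus\bigoplus_{\substack{i+j=n-2\\ j\ge1}}\Tor(H_i^R,H_j^Q).\]
\end{thm}

\paragraph{Conventions}
Throughout, $Q$ is a nonempty finite rack augmented by a finite group $G$. We choose representatives $q_1,\dots,q_r$ of the orbits and write $H_i\le G$ for the stabilizer of $q_i$. The element $\eps(q_i)$ commutes with $H_i$, by the equivariance of $\eps$. Spaces are compactly generated.

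\section{The Cayley monoid}\label{sec:cayley}

The word metric on $G$ determined by $\eps(Q)$ is bi-invariant, so multiplication is short for the $\ell^1$ product metric. The cubical counterpart of that product is the one for which $[0,1]^m\times[0,1]^n=[0,1]^{m+n}$.

\begin{defn}
A \textbf{cubical monoid} is a precubical set with an associative, unital product taking an $m$-cube $a$ and an $n$-cube $b$ to an $(m+n)$-cube $ab$, such that
\[d_i^e(ab)=(d_i^ea)\,b\quad(i\le m),\qquad d_i^e(ab)=a\,(d^e_{i-m}b)\quad(i>m).\]
Its realization is a topological monoid, which we denote by the same letter.
\end{defn}

\begin{defn}[cf.~\cite{Clauwens}]
The \textbf{Cayley monoid} $E$ has $n$-cubes $G\times Q^n$. Writing $\mathbf x=(x_1,\dots,x_n)$, its faces and product are
\[d_i^0(g;\mathbf x)=(g;d_i^0\mathbf x),\qquad d_i^1(g;\mathbf x)=(g\,\eps(x_i);d_i^1\mathbf x),\qquad (g;\mathbf x)(h;\mathbf y)=(gh;\mathbf x\cdot h,\mathbf y).\]
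\end{defn}

The product is compatible with the faces because $\eps(x)h=h\,\eps(x\cdot h)$. The vertices of $E$ form the group $G$, and its $1$-skeleton is the Cayley graph.

\begin{lem}\label{lem:cayley}
The space $E$ is connected. Left multiplication by $G$ is a free action on $E$, which is trivial on homology, and $G\backslash E=\B Q$.
\end{lem}

\begin{proof}
The Cayley graph is connected because $\eps(Q)$ generates $G$. A path from $1$ to $g$ in the monoid $E$ gives a homotopy from the identity to left multiplication by $g$. The other claims are immediate from the formulae.
\end{proof}

\section{The annihilation theorem}\label{sec:annihilation}

Lemma~\ref{lem:cayley} already has strong consequences. The next lemma will be used twice.

\begin{lem}\label{lem:transfer}
Let $Z\to G\backslash Z$ be a principal $G$-covering, and let $k$ be a coefficient ring such that $G$ acts trivially on $H_\bullet(Z;k)$. For any subgroup $H\le G$, the kernel of
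\[\pi\colon H_\bullet(H\backslash Z;k)\to H_\bullet(G\backslash Z;k)\]
is annihilated by $|G|$.
\end{lem}

\begin{proof}
Let $\tau_H$ and $\tau_G$ be the transfers to $H_\bullet(Z;k)$. On chains we have $\tau_G\pi=\sum_{gH\in G/H}g\,\tau_H$, so on homology $\tau_G\pi=[G:H]\,\tau_H$. If $\pi y=0$ then $[G:H]\,\tau_Hy=0$. Projecting back to $H\backslash Z$ gives $[G:H]\,|H|\,y=0$.
\end{proof}

\begin{thm}\label{thm:annihilation}
Let $Q$ be a finite connected quandle. For each $n\ge1$ there is an isomorphism $H^R_{n+1}(Q)\cong H_n^R(Q)\oplus L_n$, where $L_n$ is annihilated by $|\Inn(Q)|$. Hence $|\Inn(Q)|$ annihilates the torsion in $H_\bullet^R(Q)$ and in $H_\bullet^Q(Q)$.
\end{thm}

\begin{proof}
Take $G=\Inn(Q)$ and $H=H_1$, so that $H\backslash G\cong Q$. The $n$-cubes of $H\backslash E$ are then the tuples $(y;x_1,\dots,x_n)$ of elements of $Q$, and $d_i^1$ replaces $y$ by $y*x_i$.

In $C_\bullet(Q)$ the term $d_1^0-d_1^1$ is zero. Consequently the assignment $(y;\mathbf x)\mapsto(y,\mathbf x)$ identifies $C_n(H\backslash E)$ with $C_{n+1}(Q)$ and changes only the sign of the differential. Thus
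\[H_n(H\backslash E)\cong H_{n+1}^R(Q)\qquad(n\ge0).\]

Define $s\colon C_n(Q)\to C_n(H\backslash E)$ to be zero for $n=0$, and otherwise by
\[s(x_1,\dots,x_n)=(x_1;x_1,\dots,x_n).\]
This commutes with $d_i^0$ and $d_i^1$ for $i\ge2$. Since $x_1*x_1=x_1$, we also have $d_1^0s=d_1^1s$. So $s$ is a chain map, and in positive degrees it is a section of $\pi\colon C_\bullet(H\backslash E)\to C_\bullet(Q)$. It follows that $H_n(H\backslash E)\cong H_n^R(Q)\oplus L_n$ for $n\ge1$, where $L_n$ is the kernel of $\pi$ on homology. Lemmas~\ref{lem:cayley} and~\ref{lem:transfer} show that $|G|\,L_n=0$.

As $H_1^R(Q)=\Z$, induction gives $H_n^R(Q)\cong\Z\oplus L_1\oplus\dots\oplus L_{n-1}$. Quandle homology is a direct summand of this, by Theorem~\ref{thm:degenerate}.
\end{proof}

The bound can be attained. The quandle of $4$-cycles in $S_4$ has inner automorphism group of order $24$, and its third quandle homology group is $\Z/24$ \cite{CKS}.

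\section{The iterated nerve}\label{sec:iterated}

We now apply the nerve in the direction of the multiplication. For a cubical monoid $M$, let $\B M$ be the realization of the simplicial space $[m]\mapsto M^m$. This is a CW complex with one cell $\Delta^m\times c_1\times\dots\times c_m$ for each list of cubes $c_j$, none of which is the identity vertex. Call $\sum_j\dim c_j$ the \textbf{length} of the cell. The cells of length at most $\ell$ form a subcomplex $\B_{\le\ell}M$, and $\B_{\le0}M$ is the classifying space of the monoid of vertices.

\begin{defn}
The \textbf{iterated homology} of $M$ in length $\ell$ is
\[IH_n^\ell(M)=H_n(\B_{\le\ell}M,\B_{\le\ell-1}M).\]
\end{defn}

Let $\Gamma(M)$ be the ring spanned by the cubes of $M$, with a weight grading by dimension. It is augmented by sending vertices to $1$ and all other cubes to $0$. The cubical faces lower length, and so does an outer simplicial face that discards a cube of positive dimension. The cellular chain complex computing $IH^\ell$ is therefore the weight $\ell$ part of the normalized bar complex of $\Gamma(M)$, shifted by $\ell$. That is,
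\begin{equation}\label{eq:tor}
IH_n^\ell(M)\cong\Tor^{\Gamma(M)}_{n-\ell}(\Z,\Z)_\ell,
\end{equation}
naturally in $M$.

The following is our analogue of Theorem 7.11 of \cite{Roff}.

\begin{thm}\label{thm:IH}
Let $M$ be a cubical monoid with monoid of vertices $V$. Let $H_1,\dots,H_r$ be subgroups of $V$, each acting freely on $V$ on either side. Suppose that $\Gamma(M)$ is the tensor algebra over $\Z V$ on the bimodule $W=\bigoplus_i\Z V\otimes_{\Z H_i}\Z V$, placed in weight $1$. Then
\[IH_n^0(M)\cong H_n(V),\qquad IH_n^1(M)\cong\bigoplus_iH_{n-2}(H_i),\qquad IH_n^\ell(M)=0\quad(\ell\ge2).\]
These isomorphisms are natural for maps of cubical monoids which carry each given subgroup into a given subgroup, and its generator $1\otimes1$ to the corresponding generator.
\end{thm}

\begin{proof}
Write $\Gamma=\Gamma(M)$. Since $\Gamma$ is a tensor algebra, there is an exact sequence of $(\Gamma,\Z V)$-bimodules
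\[0\to\Gamma\otimes_{\Z V}W\to\Gamma\to\Z V\to0.\]
The freeness hypothesis makes $W$, and hence each term, free as a right $\Z V$-module. Applying $-\otimes_{\Z V}\Z$ therefore gives an exact sequence
\[0\to\bigoplus_i\Gamma\otimes_{\Z H_i}\Z\to\Gamma\otimes_{\Z V}\Z\to\Z\to0\]
of left $\Gamma$-modules, whose first term is generated in weight $1$. As $\Gamma$ is free on the right over $\Z V$ and over $\Z H_i$, applying $\Tor^\Gamma_\bullet(\Z,-)$ to the first two terms gives $\bigoplus_iH_\bullet(H_i)$ in weight $1$ and $H_\bullet(V)$ in weight $0$. The long exact sequence splits by weight, and \eqref{eq:tor} gives the result. Each step is natural for the maps described.
\end{proof}

\begin{eg}\label{eg:models}
\begin{itemize}
\item The theorem applies to the Cayley monoid $E$, with $V=G$ and with the stabilizers $H_i$. Indeed, the $(G,G)$-set of edges $G\times Q$ is $\coprod_iG\times_{H_i}G$, generated by the edges $(1;q_i)$. An $n$-cube is a product of $n$ edges, uniquely up to moving vertices between adjacent factors.
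\item Let $J$ be the cubical monoid freely generated by a vertex $v$ and an edge $u$ from $1$ to $v$. Its vertices form the monoid $\N$. Its realization is the free monoid on the pointed space $([0,1],0)$, so $J$ and $\B J$ are contractible. For any group $H$, the theorem applies to $H\times J$, with $V=H\times\N$ and the single subgroup $H$.
\end{itemize}
\end{eg}

Comparing these two examples identifies the iterated nerve. Put $K=\coprod_i\B H_i$ and identify $\B\N$ with $S^1$ up to homotopy. Let $\alpha\colon K\times S^1\to\B G$ be induced by the homomorphisms
\[H_i\times\N\to G,\qquad(h,m)\mapsto h\,\eps(q_i)^m.\]

\begin{thm}[cf.~\cite{EVW}]\label{thm:pushout}
The space $\B E$ is simply connected. It is equivalent, under $\B G$, to the homotopy pushout of
\[\B G\xleftarrow{\ \alpha\ }K\times S^1\xrightarrow{\ \mathrm{pr}\ }K.\]
The homotopy fibre of $\B G\to\B E$ is the rack space $\B Q$.
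\end{thm}

\begin{proof}
The edge $(1;q_i)$ commutes with $H_i$. There is thus a map of cubical monoids $H_i\times J\to E$ which is the inclusion on $H_i$ and sends $u$ to $(1;q_i)$. These maps give
\[A:=\B G\cup_{\coprod_i\B(H_i\times\N)}\coprod_i\B(H_i\times J)\longrightarrow\B E,\]
and $A$ is the stated homotopy pushout because $\B J$ is contractible.

By Theorem~\ref{thm:IH} and Example~\ref{eg:models}, the map $\bigoplus_iIH^\ell_\bullet(H_i\times J)\to IH^\ell_\bullet(E)$ is an isomorphism for every $\ell\ge1$. Induction on length and passage to the colimit show that $H_\bullet(A,\B G)\to H_\bullet(\B E,\B G)$ is an isomorphism. So $A\to\B E$ is a homology equivalence.

The space $\B E$ is simply connected because $E$ is connected. By van Kampen's theorem, $\pi_1A$ is the quotient of $G$ by the normal closure of the elements $\eps(q_i)$, which is trivial. Hence $A\to\B E$ is an equivalence.

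Finally, for a connected monoid $E$ the bar construction $B(*,E,E)\to\B E$ is a quasifibration with contractible total space, and the same construction gives a quasifibration over $\B G$ \cite[Theorem 7.6]{May}. The homotopy fibre of $\B G\to\B E$ is therefore $B(*,G,E)$. As $G$ acts freely, this is equivalent to $G\backslash E=\B Q$.
\end{proof}

\section{Rack spaces at tame primes}\label{sec:tame}

\begin{defn}
A prime $p$ is \textbf{tame} if it does not divide the order of $\eps(q)$ for any $q\in Q$.
\end{defn}

Fix a tame prime $p$. By a \textbf{$p$-equivalence} we mean a map inducing an isomorphism on homology with coefficients in $\Zp$. Let $X=\B G^\wedge_p$ be the Bousfield--Kan completion. We use three standard facts.

\begin{enumerate}
\item[(F1)] Since $G$ is generated by elements of order prime to $p$, the space $X$ is simply connected, its homotopy groups are finite $p$-groups, and $\B G\to X$ is a $p$-equivalence \cite[VII.4.3]{BK}. By obstruction theory, any $p$-equivalence $Z\to Z'$ of CW complexes induces a bijection $[Z',X]\to[Z,X]$.
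\item[(F2)] Consider a map of homotopy fibre sequences with simply connected bases, which is a $p$-equivalence on the bases. It is a $p$-equivalence on total spaces if and only if it is one on fibres \cite{Zeeman}.
\item[(F3)] Taking homotopy fibres over a fixed connected base preserves homotopy pushouts \cite{Puppe}.
\end{enumerate}

\begin{defn}
Let $f\colon K\to X$ be the composite of the maps $\B H_i\to\B G\to X$. Write $\Phi=\coprod_i\Phi_i$ for its homotopy fibre, where $\Phi_i$ is the homotopy fibre of $\B H_i\to X$.
\end{defn}

Each $\Phi_i$ is connected, since $X$ is simply connected. We can now prove the main theorem. The idea is that $X$ cannot see the circle in the attaching map $\alpha$.

\begin{thm}\label{thm:main}
Let $Q$ be a finite rack and $p$ a tame prime. There is a $p$-equivalence
\[\B Q\longrightarrow\Omega\Sigma^2(\Phi_+).\]
Consequently $C_\bullet(Q)\otimes\Zp$ is quasi-isomorphic to the tensor algebra
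\[\bigoplus_{j\ge0}\big(C_\bullet(\Phi;\Zp)[1]\big)^{\otimes j},\]
where $[1]$ raises degrees by one.
\end{thm}

\begin{proof}
Let $A'$ be the homotopy pushout of $X\leftarrow\B G\to\B E$. It is simply connected, and $\B E\to A'$ is a $p$-equivalence because $\B G\to X$ is one. By Theorem~\ref{thm:pushout} and (F2), the induced map from $\B Q$ to the homotopy fibre of $X\to A'$ is a $p$-equivalence. It remains to identify that fibre.

By Theorem~\ref{thm:pushout}, $A'$ is the homotopy pushout of
\[X\xleftarrow{\ \alpha'\ }K\times S^1\xrightarrow{\ \mathrm{pr}\ }K,\]
where $\alpha'$ is $\alpha$ followed by completion. We claim that $\alpha'\simeq f\circ\mathrm{pr}$. Let $C$ be a cyclic group of the same order as $\eps(q_i)$. On the $i$th component, $\alpha'$ factors as
\[\B H_i\times S^1\to\B H_i\times\B C\xrightarrow{\ \beta\ }X,\]
and $\beta$ restricts to $f$ on $\B H_i$. Since $p$ is tame, the inclusion $\B H_i\to\B H_i\times\B C$ is a $p$-equivalence. The maps $\beta$ and $f\circ\mathrm{pr}$ agree on $\B H_i$, so they are homotopic by (F1). This proves the claim.

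It follows that $A'$ is equivalent under $X$ to the homotopy pushout of
\[X\xleftarrow{\ f\ }K\longrightarrow K\times S^2,\]
where the right-hand map is given by a point of $S^2$. This is a diagram of spaces over $X$, so there is a retraction $\rho\colon A'\to X$. By (F3), the homotopy fibre of $\rho$ is the homotopy pushout of $*\leftarrow\Phi\to\Phi\times S^2$, which is $\Sigma^2(\Phi_+)$. As $X\to A'$ is a section of $\rho$, its homotopy fibre is $\Omega\Sigma^2(\Phi_+)$.

The second statement follows from James's splitting $\Sigma\Omega\Sigma Y\simeq\bigvee_{j\ge1}\Sigma Y^{\wedge j}$ \cite{James}, applied to the connected space $Y=\Sigma(\Phi_+)$.
\end{proof}

At a tame prime, then, we can dispense with both connectedness and idempotence in the annihilation theorem. We can also say exactly when torsion occurs.

\begin{cor}\label{cor:dichotomy}
Let $Q$ be a finite rack and $p$ a tame prime.
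\begin{enumerate}
\item The $p$-primary torsion in $H_\bullet^R(Q)$ is annihilated by $|G|$.
\item This torsion vanishes if and only if every map $\B H_i\to\B G$ is a $p$-equivalence. Otherwise its number of cyclic summands grows exponentially with the degree.
\end{enumerate}
\end{cor}

\begin{proof}
Let $F$ be the homotopy fibre of $\B G\to X$, and let $Z\to F$ be the principal $G$-covering pulled back from $\B G$. Then $Z\simeq\Omega X$ and $H_i\backslash Z\simeq\Phi_i$. The action of $G$ on $H_\bullet(Z)$ is the monodromy of a fibration pulled back from the simply connected space $X$, so it is trivial. By (F2), $F$ has the $\Zp$-homology of a point. Lemma~\ref{lem:transfer} now shows that $|G|$ annihilates $\widetilde H_\bullet(\Phi_i;\Zp)$. Part 1 follows from Theorem~\ref{thm:main} and the K\"unneth formula.

By the same results, there is no $p$-torsion precisely when every $\widetilde H_\bullet(\Phi_i;\Zp)$ vanishes. By (F2), this happens precisely when every $\B H_i\to X$ is a $p$-equivalence. If it does not happen, then $C_\bullet(\Phi;\Zp)[1]$ has, up to quasi-isomorphism, a free summand in degree $1$ and a cyclic torsion summand in some higher degree. Each word in these two summands that involves the second contributes a torsion summand to the homology, and the number of such words grows exponentially.
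\end{proof}

Now suppose $Q\subseteq G$ is a conjugation-invariant generating set. The Hurwitz spaces of branched $G$-covers of a disc with local monodromy in $Q$ form a topological monoid $\Hur$, whose classifying space is equivalent to $\B Q$ (see \cite{RW}). The identity component $\Omega_0\B\Hur$ of its group completion is the space that carries the stable homology of Hurwitz spaces \cite{RW,LL}.

\begin{cor}\label{cor:hurwitz}
If no element of $Q\subseteq G$ has order divisible by $p$, then after localization at $p$ there is an equivalence
\[\Omega_0\B\Hur\simeq\Omega_0^2\big(\B G^\wedge_p\big)\times\Omega_0^2\Sigma^2(\Phi_+).\]
\end{cor}

\begin{proof}
The monoid $E\simeq\Omega\B E$ is a covering space of $\B Q$, so $\Omega_0\B Q\simeq\Omega_0^2\B E$. In the proof of Theorem~\ref{thm:main} we found a $p$-equivalence of simply connected spaces $\B E\to A'$. We also found a fibre sequence $\Sigma^2(\Phi_+)\to A'\to X$ with a section, and such a sequence splits after looping.
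\end{proof}

This applies at every odd prime when $Q$ consists of involutions. That includes the transpositions in a symmetric group and the involutions in the generalized dihedral groups of the Cohen--Lenstra problem.

\section{Homology of finite quandles}\label{sec:examples}

To extract numbers from Theorem~\ref{thm:main}, we record homology groups in a power series. Let $\mathcal R$ be the ring of series $\sum_nc_nt^n$ in which each $c_n$ is a finite integer combination of symbols $1,z_1,z_2,\dots$, multiplied by the rule
\[z_az_b=(1+t)\,z_{\min(a,b)}.\]
Given a graded $\Zp$-module $L$ of finite type, let $[L]\in\mathcal R$ be the series to which each summand $\Zp$ in degree $n$ contributes $t^n$, and each summand $\Z/p^a$ contributes $z_at^n$. This series determines $L$. By the K\"unneth formula, the series of the homology of a tensor product of free complexes is the product of the two series.

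Write $[\Phi]$, $[H^R]$ and $[H^Q]$ for the series of the corresponding $\Zp$-homology groups. The first is defined because $H_n(\Phi;\Zp)$ is a summand of $H_{n+1}^R(Q)\otimes\Zp$.

\begin{thm}\label{thm:series}
Let $Q$ be a finite quandle and $p$ a tame prime. Then
\[[H^R]=\frac1{1-t[\Phi]}\qquad\text{and}\qquad[H^Q]=\frac{1+t}{1+t-t[\Phi]}.\]
\end{thm}

\begin{proof}
The first formula restates Theorem~\ref{thm:main}. Theorem~\ref{thm:degenerate} says that
\[[H^R]=[H^Q]+t\,[H^R]\,\big([H^Q]-1\big),\]
and solving for $[H^Q]$ gives the second.
\end{proof}

When $G$ is a group of rotations, the homology of $\Phi$ is easy to describe. The proof is in Appendix~\ref{sec:appendix}.

\begin{prop}\label{prop:rotation}
Let $G\le\SO(3)$ be finite, and let $Q$ be a conjugacy class generating $G$. Suppose that $p$ divides neither the order of the centralizer of an element of $Q$ nor the order of $H_1(\SO(3)/G)$. Then $p$ is tame, and for $m>0$
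\[H_m(\Phi;\Zp)\cong\begin{cases}\Zp/2&m\text{ odd},\\ \Zp/|G|&m\text{ even}.\end{cases}\]
\end{prop}

Define the delayed Fibonacci numbers $f_m$ and the tribonacci numbers $h_m$ by
\[\sum_mf_mt^m=\frac{t^3}{1-t-t^3}\qquad\text{and}\qquad\sum_mh_mt^m=\frac{t^2+t^3}{1-t-t^2-t^3}.\]

\begin{thm}\label{thm:examples}
For every odd $n\ge3$ and every $m\ge2$,
\[H_m^Q(R_n)\cong(\Z/n)^{f_m}\qquad\text{and}\qquad H_m^Q(T)\cong(\Z/4)^{f_m}\oplus(\Z/2)^{h_m-f_m}.\]
\end{thm}

\begin{proof}
By Theorem~\ref{thm:annihilation} the groups $H^R_m$ have rank one, so by Theorem~\ref{thm:degenerate} the groups in question are finite. Both quandles are quasigroups, so their torsion is annihilated by their order \cite{PY15}. We need therefore only consider primes dividing $n$ in the first case, and $p=2$ in the second.

For each $a\ge1$ there is a ring homomorphism $\chi_a\colon\mathcal R\to\Z[[t]]$ that sends $z_b$ to $1+t$ if $b\ge a$, and to $0$ otherwise. We will use these to count summands.

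For $R_n$, the group $G$ is dihedral of order $2n$ and the centralizer has order $2$. The group $H_1(\SO(3)/G)$ is the abelianization of the binary dihedral group, namely $\Z/4$. Let $p^a$ be the exact power of an odd prime $p$ dividing $n$. Proposition~\ref{prop:rotation} and Theorem~\ref{thm:series} give
\[[H^Q]=\frac{1+t}{1-z_at^3/(1-t^2)}.\]
This has the form $1+t+z_aF(t)$. Applying $\chi_a$ and cancelling $1+t$, we find
\[1+F=\frac1{1-t^3/(1-t)},\]
so $F=\sum_mf_mt^m$. Combining the primes dividing $n$ gives the first formula.

For $T$, we have $G=A_4$, the centralizer has order $3$, and $H_1(\SO(3)/G)=\Z/3$. Taking $p=2$ gives
\[[H^Q]=\frac{1+t}{1-(z_1t^2+z_2t^3)/(1-t^2)},\]
which has the form $1+t+z_1F_1(t)+z_2F_2(t)$. Applying $\chi_2$ gives $F_2=\sum_mf_mt^m$, as before. Applying $\chi_1$ gives
\[1+F_1+F_2=\frac1{1-(t^2+t^3)/(1-t)},\]
so $F_1+F_2=\sum_mh_mt^m$.
\end{proof}

\begin{eg}
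In degrees $2$ to $6$, the quandle homology of $T$ is
\[\Z/2,\quad\Z/2\oplus\Z/4,\quad(\Z/2)^2\oplus\Z/4,\quad(\Z/2)^5\oplus\Z/4,\quad(\Z/2)^9\oplus(\Z/4)^2.\]
For prime $n$, the formula for $R_n$ recovers the theorem of Clauwens and Nosaka.
\end{eg}

\appendix

\section{Proof of Proposition~\ref{prop:rotation}}\label{sec:appendix}

We restate the result before proving it.

\begin{restated}
Let $G\le\SO(3)$ be finite, and let $Q$ be a conjugacy class generating $G$. Suppose that $p$ divides neither the order of the centralizer of an element of $Q$ nor the order of $H_1(\SO(3)/G)$. Then $p$ is tame, and for $m>0$ the group $H_m(\Phi;\Zp)$ is $\Zp/2$ if $m$ is odd and $\Zp/|G|$ if $m$ is even.
\end{restated}

\begin{proof}
An element lies in its own centralizer $H$, so $p$ is tame. From now on, homology has coefficients in $\Zp$. In the proof of Corollary~\ref{cor:dichotomy} we saw that $\Phi\simeq H\backslash Z$, where $Z\simeq\Omega X$ and $H$ acts trivially on $H_\bullet(Z)$. Since $|H|$ is prime to $p$, this gives $H_\bullet(\Phi)\cong H_\bullet(\Omega X)$.

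The closed oriented $3$-manifold $M=\SO(3)/G$ has $H_1(M)=0$, so by Poincar\'e duality it has the homology of $S^3$. It is the homotopy fibre of $\B G\to\B\SO(3)$. Let $Y$ be the $p$-localization of $\B\SO(3)$. By obstruction theory, $\B G\to Y$ extends along the $p$-equivalence $\B G\to X$. Let $M'$ be the homotopy fibre of the resulting map $X\to Y$.

By (F2), $M\to M'$ is a $p$-equivalence. The group $\pi_1M'$ is a quotient of $\pi_2Y=\Zp/2$, hence an abelian $p$-group, and so it equals $H_1(M')=0$. We thus have a fibre sequence
\[\Omega X\to\Omega Y\to M'\]
over a simply connected base with the homology of $S^3$. On homology, its second map agrees with the covering $\SO(3)\to M$, which has degree $|G|$. The Wang sequence is
\[H_m(\Omega X)\to H_m(\SO(3))\to H_{m-3}(\Omega X)\to H_{m-1}(\Omega X)\to H_{m-1}(\SO(3)),\]
and for $m=3$ its second map is multiplication by $\pm|G|$ on $\Zp$.

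The homology of $\SO(3)$ in degrees $1,2,3$ is $\Zp/2$, $0$, $\Zp$, and it vanishes above. Taking $m=2$ gives $H_1(\Omega X)\cong\Zp/2$, and taking $m=3$ gives $H_2(\Omega X)\cong\Zp/|G|$. Multiplication by $|G|$ is injective, so $H_3(\Omega X)\to H_3(\SO(3))$ is zero. Hence $H_{m-3}(\Omega X)\cong H_{m-1}(\Omega X)$ for all $m\ge4$, which completes the proof.
\end{proof}

\end{document}
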